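\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Contractible dendroids and their convergent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dendroid, contractibility, bend set, $Q$-point, Borel set.}
\subjclass[2020]{54F50, 54F15, 54H05}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ls}{Ls}
\def\FF{\mathcal F}
\def\UU{\mathcal U}
\def\id{\mathrm{id}}

\begin{document}

\begin{abstract}
We characterize the contractible dendroids in terms of convergent sequences and diameters of arcs, and deduce that they form a Borel set. We also prove that every contractible dendroid has the bend intersection property and has no $Q$-point.
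\end{abstract}

\maketitle

\section{Introduction}

Many properties of continua are defined by the existence of a map, and one would like to recognize them from the structure of the continuum itself. This paper does so for contractibility in dimension one.

A {\em dendroid} is an arcwise connected metric continuum in which any two subcontinua have connected intersection. Points $x,y$ of a dendroid are joined by a unique arc $[x,y]$. A {\em fan} is a dendroid with exactly one ramification point. Every contractible one-dimensional continuum is a dendroid, but many dendroids are not contractible. The problem of finding an internal characterization of the contractible ones goes back to work of Charatonik and Eberhart in the 1970s \cite{CE,C77}. The surveys \cite{C91,C03} collect many necessary conditions and many sufficient ones. We recall two notions from this literature, the second of which is due to Ma\'ckowiak \cite{Mac}.

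\begin{definition}
A point $q$ of a dendroid is a {\em $Q$-point} if there are $x_n\to q$ such that the continuum $L=\Ls\,[q,x_n]$ is not $\{q\}$, and $y_n\to q$, where $y_n$ is the first point of $L$ on the arc from $x_n$ to $q$. (Here $\Ls$ is the topological upper limit.)
\end{definition}

\begin{definition}
A set $B$ is a {\em bend set} of a subcontinuum $A$ of $X$ if there are subcontinua $A_n,A_n'$ of $X$ with $A_n\cap A_n'\ne\emptyset$ such that
\[
A_n\to A,\qquad A_n'\to A,\qquad A_n\cap A_n'\to B
\]
in the Hausdorff metric. The dendroid $X$ has the {\em bend intersection property} if, for each $A$, the bend sets of $A$ have a common point.
\end{definition}

For fans the problem was solved by Oversteegen \cite{Ov}; see also Graham \cite{Gr}.

\begin{theorem}[Oversteegen]
A fan is contractible if and only if it is pairwise smooth, is not of type N, and has no $Q$-point.
\end{theorem}

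The first two conditions, like the third, concern convergent sequences of arcs. We will not need their definitions. Lee \cite{Lee} later added the following.

\begin{theorem}[Lee]
Every contractible fan has the bend intersection property.
\end{theorem}

To state a characterization for all dendroids, let $S(X)$ be the set of convergent sequences in the dendroid $X$, with the distance
\[
\rho(x,y)=\limsup_{n\to\infty}\ \diam\,[x_n,y_n].
\]
Sequences at distance zero are identified. A {\em $\theta$-chain} in a metric space is a finite list of points with consecutive distances less than $\theta$.

\begin{theorem}\label{T1}
A dendroid $X$ is contractible if and only if $S(X)$ has the following three properties.
\begin{enumerate}
\item[(a)] Any two points are joined by $\theta$-chains, for all $\theta>0$.
\item[(b)] For each $\varepsilon>0$ there is $\delta>0$ such that any two points at distance less than $\delta$ are joined by $\theta$-chains of diameter less than $\varepsilon$, for all $\theta>0$.
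\item[(c)] There is no simple closed curve.
\end{enumerate}
\end{theorem}

As an illustration, let $X$ consist of a segment $J$ and two sequences of segments converging to $J$ from opposite sides, one sequence issuing from each end of $J$. A point of $J$ is the limit of a sequence whose odd terms either stay at that point or run through the first family of segments, and whose even terms either stay there or run through the second family. As the point varies, the four choices trace four arcs in $S(X)$. These form a simple closed curve, so (c) fails.

The definition of contractibility gives only an analytic bound on its descriptive complexity, and the dendroids form a complete coanalytic set \cite{CDM}. Theorem~\ref{T1} gives a better bound.

\begin{corollary}\label{C1}
The contractible dendroids form a Borel subset of the hyperspace of subcontinua of the Hilbert cube.
\end{corollary}

Lee asked whether his theorem holds for all dendroids. It has also been asked whether a $Q$-point prevents contractibility in every dendroid. (See \cite{C91,C03} for these questions, and \cite{CI} for related work on bend sets.) We answer both affirmatively.

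\begin{theorem}\label{T2}
Every contractible dendroid has the bend intersection property and has no $Q$-point.
\end{theorem}

Without a distinguished vertex, the main difficulty is that two nearby points might follow one another for a long distance during a contraction and never meet. We exclude this by iterating the contraction and applying a fixed point theorem of Young \cite{Yo}. For the converse direction of Theorem~\ref{T1}, we build a contraction by successive approximation, in the manner of Michael's selection theorems \cite{Mi}.

\section{Preliminaries and notation}

We use standard facts from continuum theory \cite{Na}, dimension theory \cite{En} and descriptive set theory \cite{Ke}. Throughout, $I=[0,1]$ and $(X,d)$ is a dendroid. Thus $\dim X\le1$, and every subcontinuum containing $x$ and $y$ contains $[x,y]$. Let
\[
\rho(x,y)=\diam\,[x,y]
\]
be the Mazurkiewicz metric. Then $d\le\rho$, and every path in $X$ is $\rho$-continuous. Topological terms applied to $X$ refer to $d$ unless $\rho$ is mentioned. We record four elementary facts.

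\begin{enumerate}
\item[(F1)] If $x_n\to x$, $y_n\to y$ and $c\in[x,y]$, then $d(c,[x_n,y_n])\to0$. Hence $\rho$ is lower semicontinuous, and therefore complete.
\item[(F2)] Let $j\in[u,e]$ and $\rho(e,e')<\rho(e,j)$. If $u'=u$ or $\rho(u,u')<\rho(u,j)$, then $j\in[u',e']$.
\item[(F3)] Let two paths start at $u$ and $v$, and let $j\in[u,e]\cap[v,e]$. At the first time that either path is at $j$, the other is at a point $y$ with $j\in[y,e]$.
\item[(F4)] Let $\alpha$ be a path with $\alpha(r)=\alpha(s)$, $r<s$, which omits this value between $r$ and $s$. Then $(r,s)$ is a limit of pairs $(r',s')$ with $r<r'<s'<s$ and $\alpha(r')=\alpha(s')$.
\end{enumerate}

For (F1), each Hausdorff cluster point of the arcs is a continuum containing $x$ and $y$. For (F2) and (F3), use $[u,e]\subseteq[u,u']\cup[u',e']\cup[e',e]$. For (F4), fix $t$ between $r$ and $s$. The arc $[\alpha(r),\alpha(t)]$ lies in both $\alpha([r,t])$ and $\alpha([t,s])$, and we take preimages of its points close to $\alpha(r)$.

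We need a generalization of $S(X)$. Given a proper filter $\FF$ on a set $M$, let $S_\FF$ consist of the families $x=(x_n)_{n\in M}$ in $X$ which converge along $\FF$. We write $\pi x$ for the limit and say that $x$ lies {\em over} $\pi x$. Put $\rho(x,y)=\limsup_\FF\rho(x_n,y_n)$ and identify families at distance zero. By (F1), $\rho(\pi x,\pi y)\le\rho(x,y)$.

The space $S_\FF$ is complete. Indeed, if $\rho(x^k,x^{k+1})<2^{-k}$, we may choose representatives for which these inequalities hold in every coordinate, and pass to the uniform limit.

\begin{lemma}\label{diam}
A $\theta$-chain $C$ in $S_\FF$ has diameter at most $\diam\pi(C)+2\theta$. A connected set $C\subseteq S_\FF$ has diameter $\diam\pi(C)$.
\end{lemma}

\begin{proof}
If $x^0,\dots,x^k$ are consecutive members of the chain, then $[x^0_n,x^k_n]$ is covered by the arcs $[x^i_n,x^{i+1}_n]$. This gives the first statement, and the second follows.
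\end{proof}

Call a metric space a {\em uniform tree} if any two points are joined by exactly one arc, and the function
\[
\lambda(\delta)=\delta+\sup\{\text{diameter of the arc from $x$ to $y$}:\rho(x,y)\le\delta\}
\]
tends to $0$ with $\delta$.

\begin{lemma}\label{tree}
A complete metric space satisfies {\rm (a)}, {\rm (b)} and {\rm (c)} if and only if it is a uniform tree.
\end{lemma}

\begin{proof}
A uniform tree clearly satisfies them. Conversely, given $\varepsilon$, choose $\delta_k\le2^{-k}\varepsilon$ as in (b) for $2^{-k}\varepsilon$. Start from any $\delta_1$-chain. At stage $k\ge1$, join each two consecutive points by a $\delta_{k+1}$-chain of diameter less than $2^{-k}\varepsilon$. Viewed as step functions on $I$, the resulting chains converge uniformly to a path within $\varepsilon$ of the first chain. Thus any two points are joined by an arc, and close points by a small arc. Uniqueness follows from (c).
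\end{proof}

Let $D$ be a nonempty closed, arcwise connected subset of a uniquely arcwise connected metric space. All paths from a given point $x$ to $D$ first meet $D$ at the same point, since otherwise there would be a simple closed curve. We call this point the {\em gate} of $x$ in $D$. In a uniform tree the gate depends continuously on $x$, and is locally constant off $D$.

Finally, we state Young's theorem \cite[Theorem 16]{Yo}.

\begin{theorem}[Young]
If every increasing sequence of arcs in an arcwise connected Hausdorff space is contained in an arc, then every continuous self-map of the space has a fixed point.
\end{theorem}

\section{The proof of Theorem~\ref{T1}: necessity}\label{nec}

Let $H:X\times I\to X$ be a contraction, with $H_0=\id$ and $H_1$ constant. Let $\mu(r)$ be $r$ plus the supremum of $\diam H(C\times J)$ over sets $C\subseteq X$ and $J\subseteq I$ of diameter at most $r$. Then $\mu(r)\to0$ as $r\to0$. Since $H([x,y]\times[s,t])$ is a continuum,
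\[
\rho(H(x,s),H(y,t))\le\mu(r)\qquad\text{whenever }\rho(x,y)\le r\text{ and }|s-t|\le r.
\]
Applied coordinatewise, $H$ therefore gives a contraction of each $S_\FF$ which commutes with $\pi$. We will show that each $S_\FF$ is a uniform tree.

\begin{claim}\label{unique}
Each $S_\FF$ is uniquely arcwise connected.
\end{claim}

\begin{proof}[Proof of claim]
It is arcwise connected because it is contractible. Suppose $C$ is a simple closed curve in it, and let $K=H(C\times I)$. By Lemma~\ref{diam}, the fibers of $\pi$ on the compactum $K$ are totally disconnected. By Hurewicz's theorem, $\dim K\le\dim X\le1$. The identity of $C$ thus extends to a retraction $K\to C$. This is impossible, as $C$ contracts in $K$.
\end{proof}

Given an ultrafilter $\UU$ on $M$ and $k\le\omega$, let $Y_k$ be the space of $k$-tuples of elements of $S_\UU$ lying over a common point, with the supremum metric. This is again a space $S_\FF$, for the filter of subsets of $k\times M$ all of whose sections are in $\UU$.

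The diagonal $\Delta\subseteq Y_2$ is closed and arcwise connected. For $\sigma=(u,v)\in Y_2$ put
\[
|\sigma|=\rho(u,v),\qquad t(\sigma)=\min\{t:H_t\sigma\in\Delta\},\qquad b(\sigma)=H(\pi\sigma,t(\sigma)).
\]
The gate of $\sigma$ in $\Delta$ is $H_{t(\sigma)}\sigma$, and it lies over $b(\sigma)$. In particular, $b$ is constant along paths which miss $\Delta$. It is also unchanged when $u$ and $v$ are exchanged.

\begin{claim}\label{young}
Suppose $y,j\in S_\UU$ lie over the same point $a$, and $H_ty=j$. Then $b(y,j)\in H(\{a\}\times[0,t])$.
\end{claim}

\begin{proof}[Proof of claim]
Let $K=H(\{a\}\times[0,t])$. As $H_t(a)=a$, the orbit
\[
x=(y,\ H_ty,\ H_tH_ty,\ \dots)
\]
belongs to $Y_\omega$. Let $D$ be the set of points of $Y_\omega$ which can be joined to $x$ by a path lying over $K$. The shift $\Sigma$, which deletes the first entry, is continuous and preserves $\pi$. Moreover $\Sigma x=H_tx\in D$. Hence $\Sigma(D)\subseteq D$.

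We check that Young's theorem applies to $D$. By Claim~\ref{unique}, an arc in $Y_\omega$ is covered by the tracks of its two ends under $H$, and it meets each subpath of a track in a connected set. So for every $N$ it is a union of at most $2N$ subarcs of diameter at most $\mu(1/N)$. An increasing union of arcs is therefore Cauchy at each open end. By completeness we may adjoin the limits, which belong to $D$. By Claim~\ref{unique}, the result is an arc.

Thus $\Sigma$ has a fixed point in $D$, that is, a tuple with all entries equal. Keeping only the first two entries, we obtain a path over $K$ from $(y,j)$ to $\Delta$. It passes through the gate of $(y,j)$.
\end{proof}

\begin{claim}\label{near}
For each $\varepsilon>0$ there is $\delta>0$, independent of $\UU$, such that $|\sigma|<\delta$ implies $d(b(\sigma),\pi\sigma)\le2\varepsilon$.
\end{claim}

\begin{proof}[Proof of claim]
Choose $r>0$ with $\mu(2r)<\varepsilon/2$, and $\delta>0$ with $\mu(\delta)<r$. Let $\sigma=(u,v)$ lie over $c$, with $|\sigma|<\delta$. Let $t^*$ be the first time at which $d(H(c,t^*),c)=\varepsilon$. If there is no such time, we are done.

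Put $e_n=H(u_n,t^*)$. The statements in this paragraph hold for $\UU$-almost all $n$. Choose $j_n\in[u_n,e_n]$ with $\rho(u_n,j_n)=r$. Then $\rho(j_n,e_n)>\varepsilon/2$. By (F2), the tracks of $u_n$ and $v_n$ both visit $j_n$ by time $t^*$. Let $s_n$ be the first time that one of them does, and let $y_n$ be the position of the other at that time. We have $\rho(y_n,u_n)<2r$, so the track of $y_n$ stays within $\rho$-distance $\mu(2r)<\varepsilon/2$ of that of $u_n$. By (F3), $j_n\in[y_n,e_n]$. Hence (F2) gives $t_n\le t^*$ with $H(y_n,t_n)=j_n$.

Let $s$ and $t$ be the $\UU$-limits of $s_n$ and $t_n$. Then $H_s\sigma$ is $(y,j)$ or $(j,y)$, and $H_ty=j$. If $t(\sigma)\le s$, then $d(b(\sigma),c)\le\varepsilon$. Otherwise $b(\sigma)=b(y,j)$. By Claim~\ref{young} this point is in $H(\{\pi y\}\times[0,t^*])$, and so within $3\varepsilon/2$ of $c$.
\end{proof}

\begin{claim}\label{ulc}
Each $S_\FF$ is a uniform tree.
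\end{claim}

\begin{proof}[Proof of claim]
Given $\varepsilon$, take $\delta$ from Claim~\ref{near} and $\delta'>0$ with $\mu(\delta')<\delta$.

First let $x,y$ lie over the same point $c$, with $\rho(x,y)<\delta'$. Let $t^*$ be the first time at which $d(H(c,t^*),c)=5\varepsilon$, or $1$ if there is none. Choose $t_n\in[0,t^*]$ minimizing $\rho(H(x_n,t_n),H(y_n,t_n))$. These minima tend to $0$ along $\FF$. If not, then for some ultrafilter extending $\FF$ the pair $\sigma=(x,y)$ has $t(\sigma)>t^*$. Then $t^*<1$ and $b(\sigma)=b(H_{t^*}\sigma)$. By Claim~\ref{near}, this point is within $2\varepsilon$ of both $c$ and $H(c,t^*)$, which is absurd.

For $t\le t^*$, let $\Gamma(t)_n$ be $H(x_n,t)$ if $t\le t_n$, and $H(y_n,t)$ otherwise. Then $\Gamma$ is a path in $S_\FF$ from $x$ to $H_{t^*}y$. Continue it backwards along the track of $y$. By Lemma~\ref{diam}, we have joined $x$ to $y$ by a path of diameter at most $10\varepsilon$.

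For the general case choose $r,\delta''>0$ with $3r<\min(\delta',\varepsilon)$ and $\mu(\delta'')<r/2$. Let $\rho(x,y)<\delta''$ and $c=\pi x$. If the track of $c$ stays within $r$ of $c$, the tracks of $x$ and $y$ form a path of diameter at most $3r$. Otherwise let $t^*$ be the first time at which $d(H(c,t^*),c)=r$, and take $j\in[c,H(c,t^*)]$ with $d(j,c)=r/2$. By (F2) there are $s,t\le t^*$ such that $H_sx$ and $H_ty$ both lie over $j$. By Lemma~\ref{diam} their distance is less than $3r$, so the first case applies to them. Hence $x$ and $y$ are joined by a path of diameter less than $12\varepsilon$.
\end{proof}

In particular, $S(X)$ satisfies (a), (b) and (c).

\section{The proof of Theorem~\ref{T1}: sufficiency}

Suppose that $S=S(X)$ is a uniform tree, and let $\lambda$ be its modulus. Fix $p\in X$; the constant function with this value is also written $p$.

For $z\in X$ let $S_z$ be the space $S_\FF$ given by the neighborhood filter of $z$. Its elements are represented by the functions $X\to X$ which are continuous at $z$. For arbitrary functions $f,g$ defined near $z$, let $\rho_z(f,g)$ be the upper limit of $\rho(f(w),g(w))$ along this filter. Define the {\em defect} of $f$ at $z$ by
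\[
o(f,z)=\inf\{\rho_z(f,g):g\text{ is continuous at }z\}.
\]
If $\rho(f(w),f'(w))\le\delta$ for $w$ near $z$, then $|o(f,z)-o(f',z)|\le\delta$. Call $g\in S_z$ {\em stable} if $o(g,w)\to0$ as $w\to z$. This does not depend on the representative. Both $\id$ and $p$ are stable.

\begin{claim}\label{germs}
Each separable subset of $S_z$ embeds isometrically in $S$ by a map preserving $\pi$. The space $S_z$ is a uniform tree with modulus at most $\lambda$.
\end{claim}

\begin{proof}[Proof of claim]
Restriction to a sequence $w_n\to z$ maps $S_z$ into $S$. Countably many sequences converging to $z$ can be merged into one which contains a tail of each. So a suitable restriction preserves any countably many prescribed distances, and increases none. This proves the first statement. It follows that $S_z$ satisfies (c) and that its arcs obey the bound $\lambda$.

To verify (a) and (b), fix $g,h\in S_z$ and $\theta>0$. Let $E_k(w)$ be the compact set of tuples $(x_0,\dots,x_k)$ with $x_0=g(w)$, $x_k=h(w)$ and all $\rho(x_i,x_{i+1})\le\theta$. Consider the pairs $(k,V)$, with $V$ in a countable base of $X^{k+1}$, such that $E_k(w)\cap V=\emptyset$ along some sequence converging to $z$. Choose $w_n\to z$ containing a tail of one such sequence for each of these pairs.

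Take a $\theta$-chain $x^0,\dots,x^k$ along the arc in $S$ from $(g(w_n))$ to $(h(w_n))$, and put $a=(\pi x^0,\dots,\pi x^k)$. Every basic neighborhood of $a$ meets $E_k(w_n)$ for large $n$. By the choice of $(w_n)$, it meets $E_k(w)$ for all $w$ near $z$. Choosing in $E_k(w)$ a tuple nearest to $a$, we obtain a $2\theta$-chain from $g$ to $h$ in $S_z$ lying over $a$. By Lemma~\ref{diam}, its diameter is at most $\lambda(\rho_z(g,h))+4\theta$. Now apply Lemma~\ref{tree}.
\end{proof}

\begin{claim}\label{stable}
Let $g,h\in S_z$ with $h$ stable, and let $\limsup_{w\to z}o(g,w)\le\delta$, where $\delta\ge0$. Then every point of the arc from $g$ to $h$ at distance more than $\lambda(2\delta)$ from $g$ is stable. In particular, an arc with stable ends consists of stable points.
\end{claim}

\begin{proof}[Proof of claim]
Parametrize the arc injectively by $r\in I$. Choose representatives $g_r$, with $g_0=g$ and $g_1=h$, and put $\gamma(r)=g_r(z)$. Suppose that $\rho_z(g_t,g)>\lambda(2\delta)$ but $o(g_t,w_m)>\eta>0$, where $w_m\to z$. By Lemma~\ref{diam}, $\gamma$ is constant on no interval. So there is $s$ with
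\[
\gamma(s)\ne\gamma(t),\qquad\rho_z(g_s,g_t)<\eta/2,\qquad\rho_z(g_s,g)>\lambda(2\delta).
\]
Let $R_1\subseteq R_2\subseteq\cdots$ be finite sets containing $0,1,s,t$ whose union is dense in $I$. Passing to a subsequence of $(w_m)$, we may assume that
\[
d(g_r(w),\gamma(r))\le1/m,\qquad\rho(g_r(w),g_{r'}(w))\le\rho_z(g_r,g_{r'})+1/m
\]
for all $r,r'\in R_m$ and all $w$ in a neighborhood of $w_m$. Let $L_m\subseteq X^{R_m}$ be the set of cluster points of $(g_r(w))_{r\in R_m}$ along the neighborhood filter of $w_m$. By (F1), its members satisfy the same inequalities.

Choose any $q^m\in L_m$, for each $m$. The map $r\mapsto(q^m_r)_m$ from $\bigcup_mR_m$ into $S$ is uniformly continuous, so it extends to a path $Q$ with $\pi Q=\gamma$. Let $Q'$ arise from a second choice. Two cluster values of a function $f$ at $w_m$ have $\rho$-distance at most $2o(f,w_m)$. Hence $\rho(Q(0),Q'(0))\le2\delta$ and $Q(1)=Q'(1)$.

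By Claim~\ref{germs}, the path $r\mapsto g_r$ has an isometric copy $\Gamma$ in $S$ over $\gamma$. Interleave the terms of $\Gamma(r)$ with those of $Q(r)$ to get $A(r)\in S$, and with those of $Q'(r)$ to get $A'(r)$. Then $A$ and $A'$ are injective paths with the same final point, and their initial points are within $2\delta$. So $A(I)$ is covered by $A'(I)$ and an arc through $A(0)$ of diameter at most $\lambda(2\delta)$. For $r\in\{s,t\}$ it follows that $A(r)=A'(r')$ for some $r'$. As $\Gamma$ is injective, $r'=r$. Thus $Q(r)=Q'(r)$. The choices were arbitrary, so
\[
\sup\{\rho(q_r,q_r'):q,q'\in L_m\}\to0\qquad\text{as }m\to\infty,\text{ for }r=s,t.
\]

Take $m$ large, $q\in L_m$, and a point $c\in[q_s,q_t]$ with $d(c,q_s)=d(c,q_t)$. Since $\gamma(s)\ne\gamma(t)$, (F2) gives $c\in[q'_s,q'_t]$ for every $q'\in L_m$. By (F1), the distance from $c$ to $[g_s(w),g_t(w)]$ tends to $0$ as $w\to w_m$. Choosing on this arc a point nearest to $c$ defines a function continuous at $w_m$. Hence $o(g_t,w_m)\le\eta/2+1/m$, a contradiction.
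\end{proof}

\medskip

\noindent{\scshape The construction.} A {\em $\delta$-ladder} on an open set $U\subseteq X$ is a function $G:U\times I\to X$, not necessarily continuous, such that for some $N$:
\begin{itemize}
\item $G_0=\id$, $G_1=p$, and $G_t=G_{\lfloor Nt\rfloor/N}$;
\item $o(G_t,w)<\delta$ for all $t\in I$ and $w\in U$;
\item $\rho(G_{k/N}(w),G_{(k+1)/N}(w))<\delta$ for all $k<N$ and $w\in U$.
\end{itemize}
We call $N$ a {\em length} of $G$. Any multiple of $N$ is also a length. Put
\[
\nu_0(\delta)=\delta+2\lambda(4\delta),\qquad\nu(\delta)=\nu_0(\delta)+\lambda(2\nu_0(\delta)+\delta),\qquad\xi(\delta)=\nu(\delta)+\lambda(3\nu(\delta)).
\]
These functions are increasing and tend to $0$ with $\delta$.

\begin{claim}\label{local}
Let $G$ be a $\delta$-ladder on $U$ and $z\in U$. There is a path $\Phi$ from $\id$ to $p$ in $S_z$, whose image is a finite union of arcs of stable points, with $\rho_z(\Phi(t),G_t)<\nu(\delta)$ for all $t$.
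\end{claim}

\begin{proof}[Proof of claim]
For $0<k<N$ take $g\in S_z$ with $\rho_z(g,G_{k/N})<\delta$. Then $o(g,w)<2\delta$ near $z$. Apply Claim~\ref{stable} to the arc from $g$ to $p$. It contains a stable point within $2\lambda(4\delta)$ of $g$, which we call $\Phi(k/N)$. Put $\Phi(0)=\id$ and $\Phi(1)=p$. Consecutive points are within $2\nu_0(\delta)+\delta$, and we join them by arcs. By Claim~\ref{stable}, these arcs consist of stable points.
\end{proof}

\begin{claim}\label{improve}
Given a $\delta$-ladder $G$ on $X$ and $\delta'>0$, there is a $\delta'$-ladder $G'$ on $X$ with $\rho(G(w,t),G'(w,t))\le\xi(\delta)$ for all $w,t$.
\end{claim}

\begin{proof}[Proof of claim]
In this proof, distances between values of functions are measured by $\rho$. Choose $0<\eta\le\delta$ with $2\eta+\nu(\eta)<\delta'$. For each $z$ let $\Phi_z$ be given by Claim~\ref{local}. Sample it at the points $k/N$, for a large length $N$ of $G$, and choose representatives. There are finitely many of these, and they are stable. So on some open neighborhood $U_z$ of $z$ they form an $\eta$-ladder which is within $\nu(\delta)$ of $G$.

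Since $\dim X\le1$, there is a finite open cover $V_1,\dots,V_n$ of $X$ such that the boundaries have dimension at most $0$ and $\overline{V_i}\subseteq U_{z_i}$ for some $z_i$. Let $G^i$ be the ladder just defined on $U_{z_i}$. The union $F$ of the boundaries is compact, nowhere dense and of dimension at most $0$. The open sets
\[
W_i=V_i\setminus\Big(F\cup\bigcup_{j<i}V_j\Big)
\]
partition $X\setminus F$. We will use $G^i$ on $W_i$ and interpolate near $F$.

Let $z\in F\cap\overline{W_i}$. Claim~\ref{local}, applied to $G^i$, gives a path $\Phi_{z,i}$ in $S_z$ with $\rho_z(\Phi_{z,i}(t),G^i_t)<\nu(\eta)$. Thus $\rho_z(\Phi_{z,i}(t),\Phi_z(t))\le3\nu(\delta)$. The images of these two paths together form a finite tree of stable points. Giving it a geodesic metric and moving along geodesics at constant speed, we obtain a homotopy $\Psi_{z,i}$ with fixed ends such that
\[
\Psi_{z,i}(0,t)=\Phi_{z,i}(t),\qquad\Psi_{z,i}(1,t)=\Phi_z(t),\qquad\rho_z(\Psi_{z,i}(s,t),G_t)<\xi(\delta).
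\]

Let $N_z$ be a large common length of $G$ and all the $G^i$. Choose representatives $\psi_{z,i}^{l,k}$ of $\Psi_{z,i}(l/N_z,k/N_z)$. Use $\id$ for $k=0$ and $p$ for $k=N_z$, and for $l=N_z$ make the choice independent of $i$. There is an open neighborhood $O_z$ of $z$, meeting only those $\overline{W_i}$ which contain $z$ and lying in the corresponding sets $U_{z_i}$, on which the following hold.
\begin{enumerate}
\item Each $\psi_{z,i}^{l,k}$ has defect less than $\eta$ and is within $\xi(\delta)$ of $G_{k/N_z}$.
\item Changing $l$ or $k$ by $1$ moves $\psi_{z,i}^{l,k}$ by less than $\eta$.
\item Each $\psi_{z,i}^{0,k}$ is within $\nu(\eta)$ of $G^i_{k/N_z}$.
\end{enumerate}

Cover $F$ by finitely many pairwise disjoint open sets $P$, each contained in some $O_z$, $z=z(P)$. Let $\varphi:X\to I$ be continuous, equal to $1$ near $F$, and with closed support in the union of the sets $P$. Define
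\[
G'(w,t)=\psi_{z,i}^{\lfloor N_z\varphi(w)\rfloor,\lfloor N_zt\rfloor}(w)\qquad\text{for }w\in P\cap\overline{W_i},\ z=z(P),
\]
and $G'(w,t)=G^i(w,t)$ for $w\in W_i$ outside all the sets $P$. The index $i$ is determined by $w$ unless $w\in F$, and then the value does not depend on $i$.

Only the bound on the defect remains to be checked. Near a point $w\in P$, the function $G'_t$ is within $\eta$ of a single $\psi_{z,i}^{l,k}$, by (2). So $o(G'_t,w)<2\eta$, by (1). If $w\in W_i$ lies in no $P$, then $\varphi$ vanishes near $w$, and there $G'_t$ is within $\nu(\eta)$ of $G^i_t$, by (3). So $o(G'_t,w)<\eta+\nu(\eta)$.
\end{proof}

\medskip

\noindent{\scshape Verification.} Setting $G_t=\id$ for $t<1$ and $G_1=p$ gives a $\delta$-ladder for any $\delta>\diam X$. Choose $\delta_n>0$ with $\sum_n\xi(\delta_n)<\infty$. Repeated use of Claim~\ref{improve} gives $\delta_n$-ladders on $X$ which converge uniformly to a function $H$. A $\delta$-ladder has oscillation at most $4\delta$ at every point of $X\times I$. Hence $H$ is continuous. Since $H_0=\id$ and $H_1=p$, Theorem~\ref{T1} is proved.

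\section{The proof of Corollary~\ref{C1}}

The contractible dendroids are the contractible continua of dimension at most $1$ (see \cite{C91}). The dimension condition is Borel, and contractibility asserts the existence of a compact set which is the graph of a contraction. So they form an analytic set. By Suslin's theorem, it suffices to show that this set is also coanalytic. The dendroids form a coanalytic set \cite{CDM}, so we need only express (a), (b) and (c) by coanalytic conditions.

For any continuum $X$ in the Hilbert cube, let $\rho_X(x,y)$ be the least diameter of a subcontinuum containing $x$ and $y$. This is lower semicontinuous in $(X,x,y)$. For convergent sequences $x,y$ in $X$, let $E_{k,n}$ be the compact set of $(k+1)$-tuples in $X$ from $x_n$ to $y_n$ with $\rho_X$-steps at most $\theta$. Consider the statement that
\[
\limsup_{n\to\infty}d(a,E_{k,n})=0
\]
for some tuple $a$ whose entries are at distance at most $\varepsilon$ from $\pi x$. It says that a certain nonnegative Lipschitz function of $a$ on a compact space has a zero. This can be tested by taking an infimum over a countable dense set, so the statement is Borel in $(X,x,y)$. By Lemma~\ref{diam}, conditions (a) and (b) are obtained from such statements by quantifiers over rational $\varepsilon,\delta,\theta$ and integers $k$, and universal quantifiers over $x,y$. They are therefore coanalytic.

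Since $S(X)$ is complete, (c) fails exactly when some injection of a fixed countable dense subset of the circle into $S(X)$ is uniformly continuous in both directions. This is a Borel condition on $X$ and a countable family of sequences. Hence (c) is coanalytic as well.

\section{The proof of Theorem~\ref{T2}}

We return to the notation of Section~\ref{nec}, with $H$ a contraction and $\UU$ a free ultrafilter on $\omega$. By Claim~\ref{ulc}, $Y_4$ is a uniform tree. Let $\lambda$ be its modulus.

A {\em branch} is a path component of $Y_2\setminus\Delta$. All points of a branch $O$ have the same gate in $\Delta$, and we write $b(O)$ for the point over which it lies. Let $Z$ be the set of $(\sigma,\sigma')\in Y_4$ such that the pairs $\sigma$ and $\sigma'$ are not both in $\Delta$.

\begin{claim}\label{sign}
The sign ($-1$, $0$ or $1$) of $t(\sigma)-t(\sigma')$ is locally constant on $Z$. If it is $0$, then $|\sigma'|\le2\lambda(|\sigma|)$.
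\end{claim}

\begin{proof}[Proof of claim]
The set $D$ of $(\sigma,\sigma')\in Y_4$ with $\sigma\in\Delta$ or $\sigma'\in\Delta$ is closed. It is invariant under $H$, hence arcwise connected. The sign records which halves of the gate of $(\sigma,\sigma')$ in $D$ belong to $\Delta$. Off $D$ the gate is locally constant. At a point of $D\cap Z$ one half is outside $\Delta$, and by continuity the same half of each nearby gate is outside $\Delta$. This proves the first statement.

Let $\sigma=(u,v)$. The arc from $(\sigma,\sigma')$ to $((u,u),\sigma')$ has diameter at most $\lambda(|\sigma|)$ and contains the gate. If the sign is $0$, it follows that $\sigma'$ is within $\lambda(|\sigma|)$ of $\Delta$.
\end{proof}

\begin{claim}\label{tie}
Let $O$ be a branch. If $\sigma,\sigma'\in O$ lie over the same point, then $t(\sigma)=t(\sigma')$ and $|\sigma'|\le2\lambda(|\sigma|)$. Moreover, $b(O)\notin\pi(O)$.
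\end{claim}

\begin{proof}[Proof of claim]
Let $(\sigma_r)_{r\in I}$ be a path in $O$, and let $E=\{(r,s):r\le s,\ \pi\sigma_r=\pi\sigma_s\}$. By Claim~\ref{sign}, the pairs with $t(\sigma_r)\ne t(\sigma_s)$ form a clopen subset $E'$ of the compact set $E$. Suppose it is nonempty, and take $(r,s)\in E'$ with $s-r$ least. If $\pi\sigma_{r'}=\pi\sigma_r$ for some $r'$ strictly between $r$ and $s$, then $(r,r')$ or $(r',s)$ is in $E'$. If not, (F4) and the openness of $E'$ give a shorter pair in $E'$. Both are impossible. This proves the equality, and Claim~\ref{sign} gives the inequality.

Now suppose $b(O)\in\pi(O)$. Take a path $(\sigma_r)$ from the gate of $O$ to a point over $b(O)$, with $\sigma_r\in O$ for $r>0$. Either $\pi\sigma_r=b(O)$ for arbitrarily small $r>0$, or there is a first return to $b(O)$ and (F4) applies. In both cases there are $r_n\to0$, $r_n>0$, and $s_n$ bounded away from $0$, with $\pi\sigma_{r_n}=\pi\sigma_{s_n}$. Then $|\sigma_{s_n}|\le2\lambda(|\sigma_{r_n}|)\to0$. So the path meets $\Delta$ at a positive time, a contradiction.
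\end{proof}

\begin{claim}\label{onarc}
If $(m,m)$ is the gate of $\sigma=(u,v)$, then $m$ has a representative with $m_n\in[u_n,v_n]$ for all $n$.
\end{claim}

\begin{proof}[Proof of claim]
Let $j_n$ be the first point of $[u_n,v_n]$ on the arc from $m_n$ to $u_n$. Then $j_n\in[u_n,m_n]\cap[v_n,m_n]$. Suppose $j\ne m$ in $S_\UU$. By (F2), for almost all $n$ the tracks of $u_n$ and $v_n$ visit $j_n$ by time $t(\sigma)$. Let $s_n$ be the first time that one does, and $y_n$ the position of the other. By (F3), $j_n\in[y_n,m_n]$. As $j\ne m$, the $\UU$-limit of $s_n$ is less than $t(\sigma)$. Hence $\tau=(y,j)$ lies in a branch $O$ with gate $(m,m)$.

By (F2) again, the track of $y_n$ visits $j_n$ by time $t(\tau)$, for almost all $n$. So $H_ty=j$ for some $t\le t(\tau)$, and $t<t(\tau)$ because $j\ne m$. By Claim~\ref{young}, $H_{t'}\tau$ lies over $b(O)$ for some $t'\le t$. But $H_{t'}\tau\in O$, contrary to Claim~\ref{tie}.
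\end{proof}

\begin{claim}\label{noN}
There are no branches $O,O'$ with $b(O')\in\pi(O)$ and $b(O)\in\pi(O')$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose there are. By Claim~\ref{tie}, the arc $J=[b(O),b(O')]$ is nondegenerate. Let $K$ be an arc from the gate of $O$ to a point of $O$ over $b(O')$, and define $K'$ symmetrically. Both $\pi(K)$ and $\pi(K')$ contain $J$. The pairs $(\sigma,\sigma')\in K\times K'$ lying over a common point of $J$ form a compact subset of $Z$ which projects onto $J$. On this set the sign of $t(\sigma)-t(\sigma')$ is continuous, by Claim~\ref{sign}. It depends only on the projection, by Claim~\ref{tie}. It therefore induces a continuous function $J\to\{-1,0,1\}$. This function is $-1$ at $b(O)$ and $1$ at $b(O')$, which is impossible.
\end{proof}

\begin{claim}
The dendroid $X$ has the bend intersection property.
\end{claim}

\begin{proof}[Proof of claim]
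Bend sets are continua. Subcontinua of a dendroid which meet pairwise have a common point, by compactness and the corresponding fact for subtrees of a finite tree. So suppose that a subcontinuum $A$ has disjoint bend sets $B$ and $B'$. Choose $c\notin B\cup B'$ on an arc from $B$ to $B'$. Then $c$ lies on every such arc. Put $\kappa=d(c,B\cup B')>0$.

We first show that each $a\in A$ lies under a pair $\sigma$ with $|\sigma|\ge\kappa$ whose branch $O$ satisfies
\[
b(O)\in A\qquad\text{and}\qquad c\in\pi(O).
\]
Either every arc from $a$ to $B$ contains $c$, or every arc from $a$ to $B'$ does. Say the former holds, and let $A_n,A_n'$ witness that $B$ is a bend set. Choose $u_n\in A_n$ and $v_n\in A_n'$ converging to $a$, and let $\sigma=(u,v)$. An arc from $A_n$ to $A_n'$ lies in their union, so it meets their intersection. Hence $|\sigma|\ge\rho(a,\beta)\ge d(c,\beta)\ge\kappa$ for some $\beta\in B$.

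Let $(m,m)$ be the gate of $\sigma$. By Claim~\ref{onarc} we may take $m_n\in A_n\cup A_n'$, so $b(\sigma)\in A$. Also, one of $[u_n,m_n]$ and $[v_n,m_n]$ meets $A_n\cap A_n'$. Up to an error tending to $0$ along $\UU$, these arcs are covered by the tracks of $u_n$ and $v_n$ on $[0,t(\sigma)]$. Thus the track of $a$ visits $B$ by time $t(\sigma)$. It visits $c$ at a strictly earlier time $t$, and $H_t\sigma\in O$, as required.

Start from any $a_0\in A$. Given $a_i$, take such a pair $\sigma_i$ over $a_i$, with branch $O_i$, and put $a_{i+1}=b(O_i)$. Choose $\tau_i\in O_i$ over $c$ and let $t_i=t(\tau_i)$. Then $H(c,t_i)=b(O_i)$, and $b(O_i)\in\pi(O_{i+1})$. If $t_{i+1}=t_i$, this contradicts Claim~\ref{tie}. If $t_{i+1}<t_i$, then $H_{t_{i+1}}\tau_i$ is a point of $O_i$ over $b(O_{i+1})$, which contradicts Claim~\ref{noN}. So $t_{i+1}>t_i$.

It follows that $H_{t_i}\tau_{i+1}$ and $\sigma_{i+1}$ are points of $O_{i+1}$ over $a_{i+1}$. The first satisfies $|H_{t_i}\tau_{i+1}|\le2\mu(t_{i+1}-t_i)$. By Claim~\ref{tie},
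\[
\kappa\le|\sigma_{i+1}|\le2\lambda\big(2\mu(t_{i+1}-t_i)\big).
\]
The $t_i$ increase in $I$, so the right side tends to $0$, a contradiction.
\end{proof}

\begin{claim}
The dendroid $X$ has no $Q$-point.
\end{claim}

\begin{proof}[Proof of claim]
Let $q$, $x_n$, $y_n$ and $L$ be as in the definition. Since $[q,x_n]\subseteq H(\{q,x_n\}\times I)$, the set $L$ lies in the track of $q$. This track is $\rho$-compact, so $d$ and $\rho$ induce the same topology on it. Therefore $\rho(y_n,q)\to0$.

As $L\ne\{q\}$, we may choose $\UU$ so that $\lim_\UU\rho(q,x_n)>0$. The constant sequence $q$ and the sequence $x$ then form a pair $\sigma\notin\Delta$ over $q$. Both entries of its gate are given by the constant sequence with value $b=b(\sigma)$. By Claim~\ref{onarc}, there are $m_n\in[q,x_n]$ with $\lim_\UU\rho(b,m_n)=0$. In particular $b\in L$. Either $m_n\in[q,y_n]$, or $m_n\in[y_n,x_n]$ and the arc $[b,m_n]$ passes through $y_n$. In both cases
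\[
\rho(b,q)\le\rho(b,m_n)+\rho(y_n,q).
\]
Hence $b(\sigma)=q=\pi\sigma$, contrary to Claim~\ref{tie}.
\end{proof}

The last two claims prove Theorem~\ref{T2}.

\end{document}
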